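# A Cayley graph of polynomial growth with no finite orbit of horofunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsson proposed proving Gromov's polynomial growth theorem by finding a finite orbit in the horofunction boundary of a Cayley graph. We disprove the resulting conjecture: there is a Cayley graph of a virtually 2-step nilpotent group whose boundary has no finite orbit. We show that the conjecture becomes true if one allows a bounded error, or if one may enlarge the generating set. We also prove that every Cayley graph of exponential growth has a continuum of Busemann points, disprove a conjecture of Bodart and Tashiro on 2-step nilpotent groups, and answer the question of Bodart, Ron-George and Yadin on annihilators.

## 1. Introduction

Throughout, $G$ is an infinite group with a finite symmetric generating set $S$ and word length $|\cdot|$. Put
$$h_x(g)=|g^{-1}x|-|x|.$$
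The *horofunction boundary* $\partial(G,S)$ is the set of pointwise limits of sequences $h_{x_n}$ with $|x_n|\to\infty$. Limits along geodesic rays are called *Busemann points*. The group acts on the boundary by $(k.h)(g)=h(k^{-1}g)-h(k^{-1})$.

### The finite orbit conjecture

Karlsson [Ka1, Ka2] observed that a horofunction with finite orbit restricts to a nonzero homomorphism from a finite-index subgroup to $\mathbb Z$. Producing such a homomorphism is the main step in the proof of Gromov's theorem, and he suggested looking for it in the boundary. Ron-George and Yadin stated the required assertion explicitly in [RY1, Conjecture 1.1], and again in [RY2].

**Finite orbit conjecture.** *If $G$ has polynomial growth, then $\partial(G,S)$ contains a finite orbit for every $S$.*

With Grigorchuk's gap conjecture in mind, they conjectured the same conclusion for growth at most $\exp(r^\alpha)$, where $\alpha<1/2$ [RY1, Conjecture 1.2].

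Walsh [Wa] proved the conjecture for nilpotent groups, and Tointon and Yadin [TY] proved it for linear growth. Ron-George and Yadin [RY2] found a finite orbit for some word metric on every virtually abelian group, and they report that Bodart and Tashiro expect to handle all word metrics in that case. For general virtually nilpotent groups, [RY2] obtains a finite orbit only for a suitable "Banach metric", which need not be a word metric.

Our main result is that both conjectures are false.

**Theorem A.** *There are a virtually 2-step nilpotent group $G$ and a finite symmetric generating set $S$ such that every orbit in $\partial(G,S)$ is infinite. This Cayley graph has only countably many Busemann points.*

A countable horofunction boundary always contains a finite orbit [Ka1]. Theorem A shows that countability of the set of Busemann points does not suffice.

Two weaker forms of the conjecture do hold.

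**Theorem B.** *Let $G$ be virtually nilpotent, and let $S$ be arbitrary.*

*(a) There are $h\in\partial(G,S)$, a finite-index subgroup $H$, and a nonzero homomorphism $\phi\colon H\to\mathbb R$ such that $h+\phi$ is bounded on $H$.*

*(b) There is a finite symmetric set $S'\supseteq S$ such that some Busemann point in $\partial(G,S')$ has a finite orbit.*

In particular, the existence of a finite orbit depends on the generating set. The proof of Theorem B uses nilpotency, so it does not give a new proof of Gromov's theorem.

### The size of the boundary

Bodart, Ron-George and Yadin [BRY], completing [TY, RY1], proved that there are finitely many Busemann points exactly when $G$ is virtually cyclic. The next question is when there are countably many.

Bodart and Tashiro [BT] proved that Heisenberg groups have countably many Busemann points, whereas the 3-step Cartan group has a continuum. They conjectured that the whole boundary is countable exactly for virtually abelian groups [BT, Conjecture 1(a)]. They also conjectured that virtually 2-step nilpotent groups have finitely many orbits of Busemann points [BT, Conjecture 1(b)]. Towards the first conjecture, [RY2] asks for a proof that the boundary is uncountable for groups of exponential growth, or at least for nonamenable groups. We answer this question and disprove the second conjecture.

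**Theorem C.**

*(a) Every Cayley graph of exponential growth has $2^{\aleph_0}$ Busemann points.*

*(b) If $G$ has no undistorted infinite cyclic subgroup, for instance if $G$ is torsion, then all its Cayley graphs have uncountably many Busemann points.*

*(c) The free 2-step nilpotent group of rank three, with its standard generators, has $2^{\aleph_0}$ Busemann points.*

Part (c) rests on a phenomenon in combinatorics on words found by Lejeune, Rigo and Rosenfeld [LRR]. We do not settle the remaining cases of [BT, Conjecture 1(a)], all of which have subexponential growth.

Finally, the *annihilator* is the subgroup
$$\{g\in G: h(g)=0\text{ for all }h\in\partial(G,S)\}.$$
It is shown in [BRY] to be locally finite, and that paper asks whether it can be infinite.

**Theorem D.** *There is a Cayley graph with infinite annihilator.*

Theorem A is proved in Sections 3 and 4. Sections 5, 6 and 7 are independent of it and of each other, and each has its own notation.

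## 2. Preliminaries

We use three standard facts.

**(F1)** Every horofunction is 1-Lipschitz and unbounded below. Indeed, $h_x$ takes the value $-r$ on the sphere of radius $r$ whenever $r\le|x|$.

**(F2)** If $k$ fixes $h$, then $h(kg)=h(k)+h(g)$ for all $g$. In particular, $h$ is a homomorphism on its stabilizer.

**(F3)** Write $x\preceq y$ if $|x|+|x^{-1}y|=|y|$. This is a partial order, and $x\preceq y$ implies $h_y\le h_x$. A strictly increasing chain $(x_n)$ lies on a geodesic ray, so $h_{x_n}$ decreases to a Busemann point $\xi$. Since the functions are integer-valued,
$$\xi(g)=-|g|\iff g\preceq x_n\text{ for some }n.$$
Consequently, two such chains have the same limit if and only if each term of either chain is below some term of the other.

## 3. A nilpotent group with a 2-adic obstruction

The proof of Theorem A has three ingredients.

1. We construct a nilpotent group and finitely many products of cyclic subgroups in it. These products contain almost geodesic words ending near any given element, but they are subject to a congruence obstruction modulo every power of 2.
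2. A finite extension makes each change of cyclic subgroup cost one letter, so that word length detects the obstruction.
3. In a product of two copies moving in parallel, a horofunction with finite orbit must leave one copy with unbounded spare time. This absorbs the error in "almost geodesic".

This section supplies the first ingredient.

Give $\mathbb Z\times\mathbb Z^5\times\mathbb Z^5\times\mathbb Z^5$ the 2-step nilpotent group law
$$(y,u,v,z)(y',u',v',z')=\bigl(y+y',\,u+u',\,v+v',\,z+z'+2y(u'+v')\bigr).$$
With $e_1,\dots,e_5$ the standard basis of $\mathbb Z^5$, put
$$a_i=(1,0,0,e_i),\qquad b_i=(0,e_i,0,0),\qquad c_i=(0,0,e_i,0).$$
Let $T$ be the set of these 15 elements, let $N=\langle T\rangle$, and let $\|\cdot\|$ be the word length on $N$ with respect to $T\cup T^{-1}$.

The *height* of a letter in a word is the $y$-coordinate of the prefix before it. The letters $b_i^{\pm1}$ and $c_i^{\pm1}$ are said to have *type $i$*. Suppose that a word has value $(y,u,v,z)$, and let $\alpha_i$ be its exponent sum in $a_i$. Then $y=\sum_i\alpha_i$, the numbers $u_i,v_i$ are the exponent sums in $b_i,c_i$, and
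$$z_i=\alpha_i+2\sum_{\text{letters of type }i}(\text{sign})\cdot(\text{height}).\tag{1}$$
For example, $N$ contains
$$\theta=a_1^3b_1^{-1}a_1^{-1}b_1=(2,0,0,0).$$

A *schedule* is a sequence of elements of $T$ obtained as follows. For each $i$, declare one of $b_i,c_i$ *light* and the other *heavy*. Let $W$ be the list of the five heavy letters, in order of index. Start with
$$a_1\,W\,a_2\,W\,a_3\,W\,a_4\,W\,a_5.$$
Then, for each light letter $t$ in turn, replace one occurrence of some $a_k$ by $a_k\,t\,a_k$.

Every schedule has length 35. For a schedule $\omega=(t_1,\dots,t_{35})$, put
$$P(\omega)=\langle t_1\rangle\langle t_2\rangle\cdots\langle t_{35}\rangle .$$

**Lemma 3.1.** *Let $q$ be a power of 2, and let $(y,u,v,z)\in P(\omega)$. If $u,v,z$ are divisible by $q$, then so is $y$.*

*Proof.* Write the element as $t_1^{m_1}\cdots t_{35}^{m_{35}}$, and let $\alpha=(\alpha_1,\dots,\alpha_5)$ be as above. The light letter of type $i$ occurs in a single block, whose exponent is $u_i$ or $v_i$. Its contribution to (1) is therefore divisible by $q$.

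The $k$-th copy of $W$ lies at height $\alpha_1+\dots+\alpha_k$. Hence
$$z\equiv(\mathrm{Id}+2M)\alpha\pmod q$$
for an integer $5\times5$ matrix $M$ determined by the exponents of the heavy letters. The determinant of $\mathrm{Id}+2M$ is odd, so $\alpha\equiv0\pmod q$. Thus $q$ divides $y=\sum_i\alpha_i$. ∎

The next lemma is in the spirit of Stoll's theorem [St] that words with boundedly many blocks are almost optimal in 2-step nilpotent groups. We need to control the order of the blocks.

**Lemma 3.2.** *For each integer $q\ge1$ there are a finite set $E\subset N$ and a constant $C$ with the following property. For every $x\in N$ there are $g\in E$, a schedule $(t_1,\dots,t_{35})$ and integers $m_j$ such that*
$$gx=t_1^{m_1}\cdots t_{35}^{m_{35}},\qquad \sum_j|m_j|\le\|x\|+C,$$
*and all coordinates of $gx$ are divisible by $q$.*

*Proof.* After multiplying $x=(y,u,v,z)$ on the left by an element of length at most $11q$, we may assume that $y$ and all $u_i,v_i$ are nonzero multiples of $q$. We will construct a word that follows a schedule, has length at most $\|x\|+8q+20$, and has value $x'=(y,u,v,z')$ with
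$$q\mid z_i',\qquad |z_i'-z_i|\le2q\qquad(1\le i\le5).$$
This suffices, since $x'x^{-1}=(0,0,0,z'-z)$.

Fix a geodesic word for $x$. Let $n_0$ be its total number of letters $a_k^{\pm1}$, let $n_i$ be its number of letters of type $i$, and let $\alpha_i$ be its exponent sum in $a_i$.

*Step 1: the heights.* The $y$-coordinates of the prefixes fill an interval, of length $L_0$ say, containing $0$ and $y$. Closing up the walk of heights gives $2L_0\le n_0+|y|$. Enlarge the interval to $[\tau,\tau+L]$ so that
$$q\mid\tau,\qquad q\mid L,\qquad L\ge2q,\qquad n_0\le2L-|y|\le n_0+8q.\tag{2}$$
To do this, round the endpoints outwards to multiples of $q$ and add $q$ at each end. Then raise the upper end in steps of $q$ for as long as $2L-|y|<n_0$.

Our new word will be obtained by inserting letters into $a_1^{\alpha'_1}\cdots a_5^{\alpha'_5}$. Choose the exponents so that the blocks begin and end at the successive heights
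$$0,\quad\tau,\quad\tau+q,\quad\tau+L-q,\quad\tau+L,\quad y$$
if $y>0$. If $y<0$, reverse the order of the four middle heights. In both cases all $\alpha_k'$ are divisible by $q$, and $\sum_k|\alpha'_k|=2L-|y|$.

*Step 2: the letters of type $i$.* Suppose $|u_i|\le|v_i|$; the other case is symmetric. Declare $b_i$ light and $c_i$ heavy.

We use two more positive and two more negative letters of type $i$ than the geodesic does. Of these $n_i+4$ letters, $l=|u_i|$ form a single block $b_i^{u_i}$. This is possible because the geodesic has at least $l$ letters of type $i$ with the sign of $u_i$. The remaining $k=n_i+4-l$ letters are $c_i^{\pm1}$, and their exponent sum is $v_i$. Since $n_i\ge|u_i|+|v_i|$, we have
$$k\ge l\ge1.$$

The light block may be inserted at any integer height in $[\tau,\tau+L]$. Each heavy letter may be inserted at any of the four junctions between the $a$-blocks. Letters of types $1,\dots,5$ commute with one another, so any such choices give a word following a schedule. By (2), its length is at most $\|x\|+8q+20$.

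By (1), $z_i'$ is divisible by $q$, because $\alpha_i'$, the light exponent and the heights of the junctions all are. It remains to choose the insertions so that $z_i'$ is close to $z_i$.

*Step 3: weights.* Give a letter of type $i$ at height $t$ the *weight* $t-\tau$ if it is positive, and $\tau+L-t$ if it is negative. Let $w$ and $w'$ be the total weights of type $i$ in the geodesic and in the new word. Then $0\le w\le n_iL$.

Both words have the same signed number of letters of type $i$, and the new word has two more negative ones. Thus (1) gives
$$z_i'-z_i=2(w'-\mu),\qquad\text{where }\ \mu=w+2L+\tfrac12(\alpha_i-\alpha_i').$$
By (2), both $|\alpha_i|$ and $|\alpha_i'|$ are at most $2L$. Therefore
$$0\le\mu\le(n_i+4)L=(k+l)L.$$

Whatever its sign, a heavy letter can be given any weight in
$$\{0,q,L-q,L\}=\{0,L-q\}+\{0,q\}.$$
Hence we can achieve
$$w'=j_1(L-q)+j_2\,l+j_3\,q$$
for arbitrary integers $0\le j_1,j_3\le k$ and $0\le j_2\le L$.

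Choose $j_1,j_2,j_3$ in this order, each as large as possible without the sum exceeding $\mu$.

- After $j_1$, the remainder is at most $lL+kq$. Indeed, either $j_1=k$, or the remainder is less than $L-q$.
- After $j_2$, the remainder is at most $kq$. Indeed, either $j_2=L$, or the remainder is less than $l\le k$.
- After $j_3$, the remainder is less than $q$.

Thus $|z_i'-z_i|\le2q$. These choices are made independently for each $i$. ∎

## 4. Proof of Theorem A

### 4.1. A finite extension

Using a finite extension to charge for changes of generator is a device from the study of geodesic growth; see for example [BiE].

Let $I=T\sqcup\{*\}$, so that $|I|=16$, and put $K=16\cdot35+1$. Consider the free group with basis $\{r_\pi:\pi\in\operatorname{Sym}(I)\}$, acting on $I$ through $r_\pi\mapsto\pi$. Since free groups are residually finite, it has a finite quotient $F$ through which this action factors and into which its ball of radius $K$ injects.

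Let $R\subset F$ consist of the images of the $r_\pi^{\pm1}$. The injectivity gives the following property.

**(U)** A word $r_{\pi_1}\cdots r_{\pi_K}$ is the only word of length at most $K$ over $R$ with its value in $F$.

Define
$$\Gamma=N^I\rtimes F,\qquad (fnf^{-1})_p=n_{f^{-1}(p)}.$$
For $t\in T$, let $\hat t\in N^I$ have entry $t$ in coordinate $t$ and trivial entries elsewhere. Put
$$A=\{1\}\cup\{\hat t^{\pm1}:t\in T\}.$$
We call the elements of $A$ *moves* and those of $R$ *switches*. All moves commute with one another.

Right multiplication of $nf$ by $\hat t$ multiplies the coordinate $n_{f(t)}$ on the right by $t$, and changes nothing else. In particular, $A\cup R$ generates $\Gamma$. Write $|\cdot|_\Gamma$ for the corresponding word length, and put
$$\ell(nf)=\sum_{p\in I}\|n_p\|.$$
Every word for $x\in\Gamma$ has at least $\ell(x)$ moves.

Let $\Theta\in N^I$ have entry $\theta$ in coordinate $*$ and trivial entries elsewhere.

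**Proposition 4.1.** *For each $m\ge1$ there are a finite set $E_m\subset\Gamma$ and a constant $C_m$ such that every $x\in\Gamma$ admits $g\in E_m$ with these properties:*

*(i) $gx$ is represented by a word with $K$ switches and at most $\ell(x)+C_m$ moves;*

*(ii) every word representing $\Theta^mgx$ has more than $K$ switches.*

*Proof.* Let $q>2m$ be a power of 2. Write $x=fn$ with $f\in F$ and $n\in N^I$. Then $\ell(x)=\sum_p\|n_p\|$.

Apply Lemma 3.2 to each coordinate of $n$. We obtain $n'\in N^I$ such that $n'n^{-1}$ lies in a fixed finite set and each $n'_p$ is a product of 35 powers following a schedule $\omega_p$. List all these powers, one coordinate after another, as $t_j^{m_j}$ for $1\le j<K$. Let $p_j$ be the coordinate to which the $j$-th power belongs. For a suitable constant $C_m$,
$$\sum_j|m_j|\le\ell(x)+C_m.$$

For $1\le j<K$, choose $\pi_j\in\operatorname{Sym}(I)$ such that
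$$\pi_j(t_j)=p_j,\qquad\text{and}\qquad \pi_j(*)=*\ \text{ if }p_j\ne *.$$
Set $\pi_0=\pi_K=\mathrm{id}$. Put $s_j=r_{\pi_{j-1}^{-1}\pi_j}$ for $1\le j\le K$, and $f'=s_1\cdots s_K$. The product $s_1\cdots s_j$ acts on $I$ as $\pi_j$, so
$$s_1\hat t_1^{\,m_1}s_2\hat t_2^{\,m_2}\cdots s_{K-1}\hat t_{K-1}^{\,m_{K-1}}s_K=n'f'.$$
Since $f'$ acts trivially on $I$, it commutes with $N^I$. Thus $n'f'=gx$, where $g=f'(n'n^{-1})f^{-1}$ belongs to a finite set independent of $x$. This proves (i).

Suppose that a word with at most $K$ switches represents $\Theta^mgx=(\Theta^mn')f'$. By (U), its switches are exactly $s_1,\dots,s_K$, in this order. By the choice of the $\pi_j$, a move can change coordinate $*$ only if it is $\hat t_j^{\pm1}$ and lies between $s_j$ and $s_{j+1}$, for some $j$ with $p_j=*$. Therefore
$$\theta^mn'_*\in P(\omega_*).$$
All coordinates of $n'_*=(y,u,v,z)$ are divisible by $q$, and
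$$\theta^mn'_*=\bigl(y+2m,\,u,\,v,\,z+4m(u+v)\bigr).$$
Since $0<2m<q$, this contradicts Lemma 3.1. ∎

### 4.2. The Cayley graph

Define
$$G=\Gamma\times\Gamma,\qquad S=(A\times A)\cup(R\times\{1\})\cup(\{1\}\times R).$$
The group $G$ contains $N^{32}$ with finite index, so it is virtually 2-step nilpotent. The identity may be deleted from $S$ without changing the metric.

A word over $S$ projects to a word over $A\cup R$ in each factor. Conversely, take words for $x$ and $x'$ with $k$ and $k'$ moves and with $s$ and $s'$ switches. Padding with trivial moves and interleaving gives a word for $(x,x')$ of length
$$\max(k,k')+s+s'.\tag{3}$$

By Proposition 4.1(i) with $m=1$, every $x\in\Gamma$ has a word with boundedly many switches and at most $\ell(x)+O(1)$ moves. So there is a constant $D$ such that
$$\max(\ell(x),\ell(x'))\le|(x,x')|\le\max(\ell(x),\ell(x'))+D.\tag{4}$$

**Lemma 4.2.** *Suppose that $\ell(x)\ge\ell(x')+C_m$, and let $g\in E_m$ be given by Proposition 4.1 for $x'$. Then*
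$$|(x,gx')|\le|x|_\Gamma+K<|(x,\Theta^mgx')|.$$

*Proof.* A geodesic word for $x$ has at least $\ell(x)$ moves. The word for $gx'$ in Proposition 4.1(i) has at most that many. The first inequality now follows from (3).

A word for $(x,\Theta^mgx')$ has more than $K$ letters from $\{1\}\times R$, by Proposition 4.1(ii). Its other letters project to a word for $x$, so there are at least $|x|_\Gamma$ of them. ∎

*Proof of Theorem A.* Suppose that $h=\lim h_{(x_n,x_n')}$ is a horofunction with finite orbit. Let $H$ be a finite-index normal subgroup of $G$ fixing $h$. By (F2), $h|_H$ is a homomorphism. Put
$$H_1=H\cap(\Gamma\times\{1\}),\qquad H_2=H\cap(\{1\}\times\Gamma).$$
Passing to a subsequence and using the symmetry of the factors, we may assume that $\ell(x_n)\ge\ell(x_n')$ for all $n$.

For every $g\in\Gamma$, (4) gives
$$|(x_n,g^{-1}x_n')|\ge\ell(x_n)\ge|(x_n,x_n')|-D.$$
Thus $h\ge-D$ on $\{1\}\times\Gamma$. A real homomorphism that is bounded below is zero, so
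$$h|_{H_2}=0.\tag{5}$$

If $\ell(x_n)-\ell(x_n')$ were bounded, the same argument would give $h|_{H_1}=0$. Then $h$ would vanish on the finite-index subgroup $H_1H_2$. Being Lipschitz, it would be bounded, contrary to (F1). We may therefore assume that
$$\ell(x_n)-\ell(x_n')\to\infty.$$

Choose $m\ge1$ with $(1,\Theta^m)\in H$. Since $E_m$ is finite, we may assume that Proposition 4.1 gives the same $g\in E_m$ for all $x_n'$. Lemma 4.2 applies for all large $n$. In the limit it gives
$$h(1,g^{-1}\Theta^{-m})\ge h(1,g^{-1})+1.\tag{6}$$
On the other hand, $k=(1,g^{-1}\Theta^{-m}g)$ belongs to $H_2$. By (F2) and (5),
$$h(1,g^{-1}\Theta^{-m})=h\bigl(k\cdot(1,g^{-1})\bigr)=h(1,g^{-1}).$$
This contradicts (6). Hence there is no finite orbit.

It remains to count Busemann points. Every word for $(x,x')$ has at least $\max(\ell(x),\ell(x'))$ letters from $A\times A$. By (4), a geodesic word has at most $D$ other letters. So every Busemann point is a translate of the limit of a ray from $1$ spelled in $A\times A$.

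These letters commute. By (F3), two such rays have the same limit if they use each letter the same number of times, finite or infinite. There are only countably many possibilities. ∎

## 5. Proof of Theorem B

Let $N$ be a nilpotent normal subgroup of finite index $k$ in $G$. Put $V=N^{\mathrm{ab}}\otimes\mathbb R$, and let $\pi\colon N\to V$ be the natural map. We use two standard facts about infinite finitely generated nilpotent groups: $V\ne0$, and a subgroup whose image spans $V$ has finite index. We regard linear forms on $V$ as homomorphisms on $N$.

Following the treatment of virtually abelian groups in [BRY], let $B$ be the convex hull of the finite symmetric set
$$\mathcal C=\Bigl\{\frac{\pi(gcg^{-1})}{|c|}: g\in G,\ c\in N,\ 0<|c|\le k\Bigr\}.$$
We claim that
$$\pi(x)\in|x|B\qquad(x\in N).\tag{7}$$
This is clear if $|x|\le k$. Otherwise, two of the first $k+1$ prefixes of a geodesic word for $x$ lie in the same coset of $N$. The word then factors as $gcg'$, with $c\in N$ and $0<|c|\le k$. Now $x=(gcg^{-1})(gg')$ and $|gg'|\le|x|-|c|$, so (7) follows by induction.

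In particular, $B$ is a polytope with $0$ in its interior.

**Lemma 5.1.** *Let $H=\langle a_1,\dots,a_d\rangle$ be nilpotent. Let $u\colon H\to[0,\infty)$ be subadditive and bounded on $\{a_i^n:1\le i\le d,\ n\ge0\}$. Then there is a constant $C$ such that every finite set $E\subset H$ has a translate $Ex$, with $x\in H$, on which $u\le C$.*

*Proof.* We use induction on the nilpotency class, starting with the trivial group. Let $Z$ be the last nontrivial term of the lower central series. It is central and finitely generated.

First consider finite subsets of $Z$. We can choose generators $z_1,\dots,z_r$ of $Z$ and elements $t_l\in\{a_1,\dots,a_d\}$ such that $u(z_l^jt_l^n)$ is bounded for $0\le j\le n$. If $H$ is abelian, take $z_l=t_l=a_l$. Otherwise, take generators of the form $z_l=t_l^{-1}w_l^{-1}t_lw_l$, and use the identity
$$z_l^jt_l^n=t_l^{n-j}w_l^{-1}t_l^jw_l.$$

Put $y_n=\prod_l z_l^nt_l^{2n}$. By centrality and subadditivity, there is a constant $C'$, independent of $n$, such that
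$$u(z_1^{j_1}\cdots z_r^{j_r}y_n)\le C'\qquad\text{whenever all }|j_l|\le n.$$
So the conclusion holds, with constant $C'$, for finite subsets of $Z$.

Now apply the induction hypothesis on $H/Z$ to the subadditive function $\bar u(xZ)=\inf_{z\in Z}u(xz)$. We get a constant $C''$ such that every finite $E\subset H$ admits $x\in H$ and elements $z_g\in Z$ with $u(gxz_g)\le C''$ for all $g\in E$. Choose $y$ with $u(z_g^{-1}y)\le C'$ for all $g\in E$. Then $u\le C'+C''$ on $Exy$. ∎

*Proof of (a).* Choose a linear form $\phi$ such that $\phi\le1$ on $B$ and $B\cap\{\phi=1\}$ is a facet. The vertices of this facet belong to $\mathcal C$ and span $V$. Write them as $\pi(a_i)/|c_i|$, where $a_i=g_ic_ig_i^{-1}$. The $a_i$ generate a finite-index subgroup $H$.

The function $u(x)=|x|-\phi(x)$ on $H$ is subadditive, and it is nonnegative by (7). Since $\phi(a_i)=|c_i|$, we have $u(a_i^n)\le2|g_i|$ for $n\ge0$.

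Apply Lemma 5.1 to an increasing exhaustion of $H$ by finite symmetric sets $E_n$ containing $1$. We obtain $x_n\in H$ such that, for all $g\in E_n$,
$$|h_{x_n}(g)+\phi(g)|=|u(g^{-1}x_n)-u(x_n)|\le C.$$
A pointwise limit $h$ of a subsequence satisfies $|h+\phi|\le C$ on $H$. It is unbounded below, so it is not of the form $h_x$ and belongs to $\partial(G,S)$. ∎

*Proof of (b).* Let $Q\le GL(V)$ be the finite group generated by $-1$ and the conjugation action of $G$. Choose a rational $Q$-invariant inner product, and a rational vector $v$ fixed by no nontrivial element of $Q$. The form
$$\psi=\langle\,\cdot\,,v\rangle/\langle v,v\rangle$$
satisfies $\psi(\gamma v)<1$ for every nontrivial $\gamma\in Q$.

Choose a rational basis $v_1,\dots,v_d$ of $V$ inside the hyperplane $\{\psi=1\}$, so close to $v$ that $\psi(\gamma v_i)\le1$ for all $\gamma\in Q$. Choose an integer $M\ge\max_B\psi$ such that $Mv_i=\pi(p_i)$ for suitable $p_i\in N$. Put
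$$\phi=\psi/M,\qquad S'=S\cup\{p_1^{\pm1},\dots,p_d^{\pm1}\}.$$

Suppose that $x\in N$ is written with $j$ new letters and $l$ letters from $S$. Then $x$ is a product of $j$ conjugates of new letters and one element of $N$ of $S$-length at most $l$. By our choices and (7), $\phi(x)\le j+l$.

Since $\phi(p_i)=1$, all positive words in the $p_i$ are therefore $S'$-geodesic. If $P$ is the monoid they generate, then $p\preceq pp'$ for all $p,p'\in P$, where the order is that of $S'$.

We finish as in Walsh's argument [Wa]. For $p,p'\in P$, the sets $pP$ and $p'P$ intersect. Otherwise $p,p'$ would generate a free semigroup, which is impossible in a group of polynomial growth. Hence there is a strictly increasing chain $(x_n)$ in $P$ that eventually enters and stays in every set $p'P$. Let $\xi$ be its Busemann point.

For $p\in P$, the chain $(px_n)$ has the same property. Indeed, given $p'$, choose $p''\in P$ with $pp''\in p'P$, and use that $x_n\in p''P$ eventually. By (F3), $p.\xi=\xi$. Thus $\xi$ is fixed by $\langle p_1,\dots,p_d\rangle$, which has finite index. ∎

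## 6. Proof of Theorem C

*Proof of (a).* We use a finitely additive analogue of Patterson's measure [Pa]. The choice of radii is suggested by Stephenson and Zhang's argument for graded rings [SZ].

Let $\sigma_n$ be the size of the sphere of radius $n$. Choose $\lambda>1$ such that $\sigma_n\lambda^{-n}$ is unbounded. There are infinitely many $n$ for which
$$\sigma_j\lambda^{-j}\le\sigma_n\lambda^{-n}\qquad\text{for all }j\le n.$$
Take a limit of the uniform measures on these spheres along a nonprincipal ultrafilter. This gives a finitely additive probability measure $\mu$, defined on all subsets of $G$ and vanishing on finite sets.

The cone $C(x)=\{y:x\preceq y\}$ meets the sphere of radius $n\ge|x|$ in at most $\sigma_{n-|x|}$ points. Hence
$$\mu(C(x))\le\lambda^{-|x|}.\tag{8}$$

Call $(x,E)$ a *node* if $E\subseteq C(x)$ and $\mu(E)>0$. We assign two children to each node. Choose $r>|x|$ with $\lambda^{-r}<\mu(E)$. The finitely many cones $C(y)$ with $x\preceq y$ and $|y|=r$ cover $E$ up to a finite set. One of them, say $C(x')$, meets $E$ in positive measure. By (8), $E\setminus C(x')$ still has positive measure, so another of them, $C(x'')$, meets it in positive measure. The children are
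$$\bigl(x',\,E\cap C(x')\bigr)\qquad\text{and}\qquad\bigl(x'',\,(E\setminus C(x'))\cap C(x'')\bigr).$$

Starting from $(1,G)$, we obtain a full binary tree. The first entries along a branch form a strictly increasing chain, and so define a Busemann point.

Consider two branches that separate at $(x,E)$. The chain through the first child contains $x'$. Every descendant $(y,E_y)$ of the second child satisfies
$$\varnothing\ne E_y\subseteq C(y)\setminus C(x'),$$
so $x'\not\preceq y$. By (F3), the two Busemann points differ. This gives $2^{\aleph_0}$ Busemann points, the largest possible number. ∎

*Proof of (b).* Suppose that there are only countably many Busemann points. The infinite geodesic words form a nonempty compact subset of $S^{\mathbb N}$ that the shift maps into itself. It therefore carries a shift-invariant probability measure.

The map sending a word to its Busemann point is Borel, so the fibre over some $\xi$ has positive measure. By Poincaré recurrence, this fibre contains a word together with its $n$-th shift, for some $n\ge1$. The prefix $g$ of length $n$ then fixes $\xi$, and $\xi(g)=-n$. By (F1) and (F2), $|g^j|\ge jn$ for all $j\ge1$. Thus $\langle g\rangle$ is infinite and undistorted. ∎

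For (c), let $a,b,c$ be the free generators. For a positive word $w$ and distinct letters $s,t$, let $[st](w)$ count the pairs of positions with an $s$ before a $t$. The letter counts determine $[st](w)+[ts](w)$.

Lejeune, Rigo and Rosenfeld [LRR, §5] showed that certain words with cyclically ordered blocks of rapidly varying lengths are determined by these counts. We give a short proof of the version we need.

**Lemma 6.1.** *Let $n_1,n_2,\dots$ be positive integers with $n_{i+1}>(n_1+\dots+n_i)^3$. Let $w_r$ consist of the first $r$ blocks of*
$$a^{n_1}b^{n_2}c^{n_3}a^{n_4}b^{n_5}c^{n_6}\cdots.\tag{9}$$
*Suppose that a positive word $w'$ has the same letter counts as $w_r$, and that each of $[ab]$, $[bc]$, $[ca]$ is at least as large for $w'$ as for $w_r$. Then $w'=w_r$.*

*Proof.* The hypothesis also says that $[ba]$, $[cb]$, $[ac]$ are at most as large for $w'$ as for $w_r$. For $r\le2$, the conclusion follows from $[ba](w')=0$.

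Let $r\ge3$. After cyclically renaming the letters, write
$$w_r=u\,b^nc^{n'},\qquad u=v\,a^k,$$
where $a^k,b^n,c^{n'}$ are the last three blocks. Let $C$ be the number of $c$'s in $v$, and let $B$ be the number of $b$'s in $w_r$. Let $j$ be the number of $c$'s before the last $a$ in $w'$. We show that $j=C$.

First,
$$j(k+|v|)\ge[ca](w')\ge[ca](w_r)\ge Ck.$$
Since $k>|v|^2$, this forces $j\ge C$.

Next, $[ba](w')\le[ba](w_r)\le|u|^2$, so at most $|u|^2$ of the $b$'s precede the last $a$ in $w'$. Therefore
$$j(B-|u|^2)\le[cb](w')\le[cb](w_r)\le CB.$$
Since $B>|u|^3\ge(C+1)|u|^2$, this forces $j\le C$.

Thus exactly $n'$ of the $c$'s follow the last $a$ in $w'$. Delete them to obtain $w''$. This does not change $[ab]$ or $[ca]$, and
$$[cb](w'')\le[cb](w')\le[cb](w_r)=[cb](w_{r-1}).$$
By induction, $w''=w_{r-1}$. The displayed inequalities are then equalities, so no deleted $c$ preceded a $b$. Since $w''$ ends in $b$, we conclude that $w'=w_{r-1}c^{n'}=w_r$. ∎

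*Proof of (c).* The homomorphism sending $a,b,c$ to $1\in\mathbb Z$ shows that positive words are geodesic, and that every geodesic word with the same value as a positive word is positive. The value of a positive word determines its letter counts and all $[st]$. To see this, map $s,t$ to the standard generators of the Heisenberg group and kill the third letter.

By Lemma 6.1, each $w_r$ is the unique geodesic word for its value. If $\xi$ is the Busemann point of the ray (9), then (F3) shows that $\{g:\xi(g)=-|g|\}$ is exactly that ray. The $2^{\aleph_0}$ admissible sequences $(n_i)$ therefore give distinct Busemann points. ∎

## 7. Proof of Theorem D

We construct a group with infinitely many central involutions, each of which can be absorbed at no cost by every sufficiently long geodesic. It is a permutational extension of the Grigorchuk group, in the sense of Bartholdi and Erschler [BE].

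### 7.1. Inverted orbits

The first Grigorchuk group $\mathcal G=\langle a,b,c,d\rangle$ acts on binary sequences. The involution $a$ changes the first digit, and in the usual recursive notation
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
The set $\{1,b,c,d\}$ is a group fixing $\rho=111\cdots$, and $\mathcal G$ is transitive on the binary words of each length. Put $\Sigma=\{1,a,b,c,d\}$.

For a word $s_1\cdots s_m$ over $\Sigma$, put $g_j=s_1\cdots s_j$. Call $x_j=g_j\rho$, for $0\le j\le m$, the *points* of the word. Let $\Delta(m)$ be the largest possible number of distinct points. Bartholdi and Erschler [BE, §4], who use right actions and hence reversed words, proved that
$$\Delta(m)=O(m^\alpha)\qquad\text{for some }\alpha<1.\tag{10}$$

**Lemma 7.1.** *For each $n\ge1$ there is a finite set $E_n\subset\mathcal G$ with the following property. If distinct points of a word $s_1\cdots s_m$ have distinct prefixes of length $n$, then $g_m\in E_n$.*

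*Proof.* Define sections by $g(vw)=g(v)\,g|_v(w)$. Fix a binary word $v$ of length $n$, and put $k_j=(g_j^{-1})|_v$. Then $k_j=t_jk_{j-1}$, where $t_j\in\Sigma$ is the section of $s_j$ at $g_{j-1}^{-1}(v)$.

Call $j$ *active* if $t_j\in\{b,c,d\}$. By the recursion, this requires $g_{j-1}^{-1}(v)=1^n$. In that case $x_{j-1}$ is the concatenation of $v$ and $k_{j-1}^{-1}\rho$. By hypothesis, $k_{j-1}^{-1}\rho$ is the same for all active $j$.

Since $b,c,d$ fix $\rho$ and $a$ does not, an even number of the $t_i$ between consecutive active indices equal $a$. Hence
$$k_m\in\langle a\rangle\{1,b,c,d\}\langle a\rangle.$$
The element $g_m^{-1}$ is determined by its action on words of length $n$ and its sections there. So it has finitely many possible values. ∎

### 7.2. The extension

Let $X=\mathcal G\rho$. For distinct $x,y\in X$, let $x\wedge y$ be the length of their longest common prefix. Every element of $\mathbb N=\{0,1,2,\dots\}$ occurs in this way.

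Let $U$ be the $\mathbb F_2$-vector space with basis $\{e_x,f_x:x\in X\}$, and let $Z$ be the one with basis $\{z_k:k\in\mathbb N\}$. Given a surjection $\kappa\colon\mathbb N\to\mathbb N$, define a bilinear map $\beta\colon U\times U\to Z$ by
$$\beta(e_x,f_y)=z_{\kappa(x\wedge y)}\qquad(x\ne y),$$
with value zero on all other ordered pairs of basis vectors.

Let $L=U\times Z$, with product
$$(u,z)(u',z')=(u+u',\,z+z'+\beta(u,u')).$$
This group is locally finite and $Z$ is central in it. The elements $e_x,f_x$ are involutions, and $[e_x,f_y]=z_{\kappa(x\wedge y)}$ for $x\ne y$.

The group $\mathcal G$ acts on $L$ by permuting $X$ and fixing $Z$. Define
$$W_\kappa=L\rtimes\mathcal G,\qquad A=\langle e_\rho,f_\rho\rangle\cong\mathbb F_2^2,\qquad S=A\Sigma A.$$
The set $S$ is finite and symmetric, and it generates $W_\kappa$.

For $m\ge1$, the ball of radius $m$ consists of the values of the *expressions*
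$$u_0s_1u_1\cdots s_mu_m=\Bigl(\prod_{j=0}^m g_ju_jg_j^{-1}\Bigr)g_m,\qquad u_j\in A,\ s_j\in\Sigma.\tag{11}$$
Here $g_ju_jg_j^{-1}\in\langle e_{x_j},f_{x_j}\rangle$. An expression is *geodesic* if its value has length $m$. Subexpressions of a geodesic expression are geodesic.

An *alternation* consists of indices $j_1<j_2<j_3<j_4$ with
$$x_{j_1}=x_{j_3}\ne x_{j_2}=x_{j_4}.$$
Its *depth* is $x_{j_1}\wedge x_{j_2}$.

**Lemma 7.2.** *For each $n\ge1$ there is $m$ such that every geodesic expression of length $m$ in $W_{\mathrm{id}}$ has an alternation of depth at least $n$.*

*Proof.* Suppose that distinct points of an expression have distinct prefixes of length $n$. By Lemma 7.1, all $g_j$ lie in $E_n$. By (11), the value then lies in the finite set
$$\langle e_x,f_x:x\in E_n\rho\rangle\,E_n.$$
Hence there is $m_0$ such that every geodesic expression of length $m_0$ has distinct points $x,y$ with $x\wedge y\ge n$. Since $\wedge$ is $\mathcal G$-invariant, such a pair occurs among any $m_0+1$ consecutive indices of any geodesic expression.

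By (10), for large $m$ the set $\{0,\dots,m\}$ contains more than $2\Delta(m)$ disjoint intervals of $m_0+1$ indices. In a geodesic expression of length $m$, one of these intervals contains neither the first nor the last occurrence of any point.

Take a pair $x,y$ as above in that interval, with $x$ occurring before $y$. The point $y$ also occurs before the interval, and $x$ also occurs after it. This gives the alternation $y,x,y,x$. ∎

*Proof of Theorem D.* Put $n_0=0$ and $n_1=1$. Given $n_k$ with $k\ge1$, let $m_k$ be supplied by Lemma 7.2. There are finitely many expressions of length $m_k$, so we can choose $n_{k+1}>n_k$ larger than the depths of all their alternations. Define $\kappa(n)=k$ for $n_k\le n<n_{k+1}$.

The map $z_n\mapsto z_{\kappa(n)}$ exhibits $W_\kappa$ as a quotient of $W_{\mathrm{id}}$. An expression that is geodesic in $W_\kappa$ is therefore geodesic in $W_{\mathrm{id}}$. From now on we work in $W_\kappa$ and fix $k\ge1$. Every geodesic expression of length $m_k$ has an alternation $x,y,x,y$ with $[e_x,f_y]=z_k$.

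For $\varepsilon,\eta\in\{0,1\}$, modify such an expression by multiplying $u_{j_1},u_{j_3}$ by $e_\rho^\varepsilon$ and multiplying $u_{j_2},u_{j_4}$ by $f_\rho^\eta$. Its length is unchanged. By (11), its new value is
$$P_0\,e_x^\varepsilon\,P_1\,f_y^\eta\,P_2\,e_x^\varepsilon\,P_3\,f_y^\eta\,P_4\,g_{m_k},$$
where the $P_i\in L$ do not depend on $\varepsilon,\eta$. This equals the old value times the central element
$$\delta(\varepsilon,\eta)=[e_x,P_1P_2]^\varepsilon\,[f_y,P_2P_3]^\eta\,z_k^{\varepsilon\eta}.$$
Since $Z$ has exponent 2,
$$\delta(1,0)\,\delta(0,1)\,\delta(1,1)=z_k.$$

If $|g|$ is large enough, a geodesic expression for $g$ contains three identical subexpressions of length $m_k$ on disjoint intervals of indices. Modify them with the parameters $(1,0)$, $(0,1)$ and $(1,1)$, respectively. The result is an expression of length $|g|$ for $z_kg$.

Thus $|z_kg|\le|g|$ for all but finitely many $g$. Applying this to $z_kg$ gives equality for all but finitely many $g$. Every horofunction therefore vanishes at $z_k$, and the annihilator contains the distinct elements $z_1,z_2,\dots$. ∎
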